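# Localizing Entanglement to Within One Ebit per Helper, and the Hardness of Doing Better

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two parties share a pure quantum state with $n$ helpers, who measure their own systems so as to leave the two parties as entangled as possible. The optimal average entropy of entanglement is called the localizable entanglement or, for $n=1$, the entanglement of assistance. Its many-copy limit is known, but that limit can be arbitrarily far from the value for a single copy. This paper determines how accurately the single-copy value can be computed. We first construct an entanglement monotone that bounds the yield of every separable protocol and can be evaluated by convex optimization. We prove that independent random measurements attain this monotone up to a loss of less than one ebit per helper, for every state and in every dimension. We then show that the constant is optimal: for each fixed $n$, deciding the localizable entanglement with any constant gap below $n$ ebits is NP-hard. The reduction also shows that it is NP-hard, under mapping reductions, to distinguish mixed-unitary channels from unital channels at diamond distance at least $1-\epsilon$ from them. This answers two questions of Lee and Watrous, with the best possible distance.

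**Index terms:** entanglement of assistance, localizable entanglement, 2-designs, mixed-unitary channels, hardness of approximation.

## I. Introduction

Entanglement between two nodes of a quantum network is often created by measurements at the other nodes. DiVincenzo *et al.* [1] formalized this task for one helper and named its optimal yield the entanglement of assistance. Verstraete, Popp and Cirac [2] introduced the version with several separated helpers, the localizable entanglement. These quantities are used in the study of repeaters, environment-assisted error correction and many-body states.

When the helpers can process many copies jointly, the optimal rate is the smallest entropy of a cut separating the two recipients [3], [4]. The single-copy problem is much less understood. It maximizes a nonlinear function over all measurements, and no general formula has been found since it was posed in [1]. Its value is not additive [1], and it can increase when the recipients send messages to the helpers [5].

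### A. Motivations and Contributions

We ask how well the single-copy value can be approximated in time polynomial in the size of the state vector, and which measurements come close to it. For both questions the answer is one ebit per helper.

*1) A formula and a universal measurement.* We define a quantity $U(\psi)$ as a one-dimensional integral of the values of convex programs. No separable protocol yields more than $U(\psi)$. Independent 2-design measurements, which use no knowledge of $\psi$, yield more than $U(\psi)-n$. Thus optimization, adaptivity and two-way communication together are worth less than one ebit per helper.

*2) Matching hardness.* No state-independent measurement has a smaller dimension-free loss. Unless P = NP, no polynomial-time algorithm has a smaller dimension-free gap either. For one helper, it is NP-hard to distinguish a mixture of maximally entangled $d\times d$ states from a state whose support contains no vector with more than $\log d-1+\epsilon$ ebits.

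### B. Related Works

One-shot assisted distillation has been studied by Buscemi and Datta [7], Dutil and Hayden [8], and Colomer and Winter [9]. These works bound the size of a maximally entangled state obtainable with a given error, in terms of smooth entropies. Passing from such bounds to the average entropy by continuity costs a term that grows with the dimension. Bounds for other entanglement measures appear in [10]. Random tensor networks [11] correspond to random measurements by the helpers, and networks with general link spectra and two competing cuts are analyzed in [12]. We are not aware of an earlier efficiently computable approximation of the entanglement of assistance whose error is independent of both the state and the dimension.

The closest hardness result is due to Lee and Watrous [6]. They proved that recognizing mixtures of maximally entangled states, or equivalently mixed-unitary channels, is NP-hard at inverse-polynomial precision under Turing reductions. They asked about constant distance and about mapping reductions.

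Several of our tools come from earlier work. Replacing a positive semidefinite matrix by a random vector with that covariance, at a constant loss in a logarithmic objective, is the technique behind the Scrooge ensemble [13] and stochastic beamforming [14]. The fourth-moment calculation that we use is standard [11]. Our convex programs are variants of the $K$-functional of interpolation theory, and maxima over cuts and fourth-moment truncation occur in noncommutative Khintchine inequalities [15], [16]. Lemma 1 rests on a majorization theorem of Gheorghiu and Griffiths [17].

The matrix embedding in our reduction is that of Briët, Regev and Saket [18], and the decoding argument follows [18], [19], with Khot's smooth repetition [20]. Their reduction produces a hard subspace. We need a hard density matrix, which must equal an average over solutions that the reduction cannot find. We obtain it by secret sharing, in the spirit of zero-knowledge proof systems [21] and locally simulatable proofs [22].

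### C. Organization and Notations

Section II states the problem. Section III develops the formula and the random measurement scheme, and Section IV proves their optimality. Section V concludes, and the longer proofs are in the Appendix.

We write $\log$ for the base-2 logarithm, $[n]=\{1,\dots,n\}$, and $\dagger$ for the adjoint. The Euclidean and Frobenius norms are $\|\cdot\|$. For a matrix, $\|X\|_p$ is the Schatten norm. For a vector, $\|z\|_\infty$ is the largest modulus of an entry. Bipartite vectors are identified with matrices. The entropy of entanglement $H(X)$ is the Shannon entropy of the squared singular values of $X/\|X\|$, with $H(0)=0$.

## II. Problem Formulation and Background Review

Let $\psi$ be a unit vector in $A\otimes B\otimes C_1\otimes\cdots\otimes C_n$. All spaces are finite-dimensional, and helper $i$ holds $C_i$, of dimension $d_i\ge2$. For a vector $\phi$ in this space and $S\subseteq[n]$, let $\phi^{(S)}$ be $\phi$ written as a matrix. Its rows are indexed by $A$ and the helpers in $S$, and its columns by $B$ and the other helpers.

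A *separable instrument* is a finite family $\{K_x\}$ with $\sum_xK_x^\dagger K_x=I$, in which each $K_x$ is a tensor product of $n+2$ local operators. It is *localizing* if the output spaces of the helpers are one-dimensional. Its *yield* is then
$$\sum_x\|K_x\psi\|^2\,H(K_x\psi).$$

We consider the supremum of the yield over three classes of localizing instruments.

- For the localizable entanglement $E_{\rm loc}(\psi)$, the helpers use finitely many rounds of local operations and classical communication (LOCC), and $A,B$ are idle.
- For the entanglement of collaboration $E_{\rm col}(\psi)$ [5], all parties take part in the LOCC protocol.
- For $E_{\rm sep}(\psi)$, every localizing separable instrument is allowed.

Clearly $E_{\rm loc}\le E_{\rm col}\le E_{\rm sep}$. For $n=1$, let $\rho$ be the reduced state on $A\otimes B$. Then $E_{\rm loc}$ is the entanglement of assistance [1],
$$E_{\rm a}(\rho)=\max\Big\{\sum_xp_xH(\psi_x):\ \rho=\sum_xp_x\psi_x\psi_x^\dagger,\ p_x\ge 0,\ \|\psi_x\|=1\Big\}.$$

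**Fact 1** ([3], [4]). *We have* $\lim_{k\to\infty}k^{-1}E_{\rm loc}(\psi^{\otimes k})=\min_SH(\psi^{(S)})$.

The minimum cut is an upper bound for one copy, but it can be very loose. Consider
$$\psi=\frac1{\sqrt{2d}}\sum_{j=1}^d\big(e_j\otimes e_0\otimes e_j+e_0\otimes e_j\otimes e_{d+j}\big).$$
Both cuts have entropy $1+\frac12\log d$. Every outcome of the helper leaves a matrix of rank at most two, so $E_{\rm a}\le1$.

To state the computational question, let $\mathrm{GAP}_n(\Delta)$ be the following promise problem. The input is a rational number $a$ and a nonzero vector with entries in $\mathbb Q+i\mathbb Q$, whose normalization is $\psi$. The task is to distinguish $E_{\rm loc}(\psi)\ge a$ from $E_{\rm loc}(\psi)\le a-\Delta$.

## III. Localization by Random Measurements

### A. The Smoothed Cut Entropy

In the example above, different parts of the state are limited by different cuts. We therefore compare the cuts separately at each scale of the Schmidt coefficients. For vectors that need not be normalized, and for $t>0$, define
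$$Q(\phi)=\max_{S\subseteq[n]}\|\phi^{(S)}\|_4^4,\qquad D_t(\psi)=\min_\phi\big\{\|\psi-\phi\|^2+t\,Q(\phi)\big\}.\tag{1}$$
The minimization is convex. Put $\kappa=3-\ln2$. For a unit vector $\psi$, the *smoothed cut entropy* is
$$U(\psi)=\frac1{\ln2}\left[\int_0^\infty\big(\mathbf 1_{t>1}-D_t(\psi)\big)\frac{dt}t-\kappa\right].\tag{2}$$

To see that the integral converges, take $\phi=0$ and $\phi=\psi$ in (1). Also use $Q(\phi)\ge\|\phi\|^4/d_A$, where $d_A=\dim A$. These give
$$0\le D_t(\psi)\le\min\{1,t\},\qquad 1-D_t(\psi)\le\max_{r\ge0}\Big(2r-\frac{tr^4}{d_A}\Big)\le2\Big(\frac{d_A}t\Big)^{1/3}.\tag{3}$$

Without helpers, the integral recovers the entropy exactly.

**Proposition 1.** *Let $n=0$, and let $X$ be a matrix with $p=\|X\|^2$. Then*
$$\int_0^\infty\big(p\,\mathbf 1_{t>1}-D_t(X)\big)\frac{dt}t=p\,H(X)\ln2+\kappa p-p\ln p.\tag{4}$$
*The integral of the absolute value is bounded on bounded sets of matrices of a given size.*

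The proof is in Appendix A. Keeping only one cut in $Q$ can only decrease $D_t$. Hence $U(\psi)\le\min_SH(\psi^{(S)})$, so $U$ is never larger than the minimum cut.

### B. An Upper Bound for All Separable Protocols

We need the following inequality, proved in Appendix B.

**Lemma 1.** *For every separable instrument $\{K_x\}$, every vector $\zeta$ and every $S$,*
$$\sum_x\|(K_x\zeta)^{(S)}\|_{4/3}^2\le\|\zeta^{(S)}\|_{4/3}^2.$$

**Theorem 1.** *Suppose that a separable instrument turns $\psi$ into the unit vector $\psi_x$ with probability $p_x$. Then $\sum_xp_xU(\psi_x)\le U(\psi)$. In particular, $E_{\rm sep}(\psi)\le U(\psi)$.*

*Proof:* All sums run over outcomes with $p_x>0$, so $K_x\psi=\sqrt{p_x}\,\psi_x$. Fix $t$, let $\phi_x$ attain $D_t(\psi_x)$, and set
$$\phi=\sum_x\sqrt{p_x}\,K_x^\dagger\phi_x .$$
We have $\psi=\sum_x\sqrt{p_x}K_x^\dagger\psi_x$, and the map $(y_x)\mapsto\sum_xK_x^\dagger y_x$ is a contraction. Therefore
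$$\|\psi-\phi\|^2\le\sum_xp_x\|\psi_x-\phi_x\|^2.$$

Next, fix $S$ and take any $\zeta$ with $\|\zeta^{(S)}\|_{4/3}\le1$. Hölder's inequality, Cauchy–Schwarz and Lemma 1 give
$$|\langle\zeta,\phi\rangle|\le\sum_x\sqrt{p_x}\,\|(K_x\zeta)^{(S)}\|_{4/3}\|\phi_x^{(S)}\|_4\le\Big(\sum_xp_x\|\phi_x^{(S)}\|_4^2\Big)^{1/2}\le\Big(\sum_xp_xQ(\phi_x)\Big)^{1/4}.$$
By duality, $Q(\phi)\le\sum_xp_xQ(\phi_x)$. It follows that $D_t(\psi)\le\sum_xp_xD_t(\psi_x)$ for every $t$, and integration proves the first claim. For a localizing instrument, Proposition 1 gives $U(\psi_x)=H(\psi_x)$. ∎

### C. The 2-Design Scheme

A random unit vector $\xi_i\in C_i$ is a *2-design* if
$$\mathbb E\,(\xi_i\xi_i^\dagger)^{\otimes2}=\frac{I+F_i}{d_i(d_i+1)},\tag{5}$$
where $F_i$ swaps two copies of $C_i$. A uniformly distributed unit vector is a 2-design. By Carathéodory's theorem, finitely supported ones exist in every dimension.

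Since (5) implies $\mathbb E\,d_i\xi_i\xi_i^\dagger=I$, each design defines a measurement. For a qubit, one example is measurement in a random Pauli basis. Let the helpers perform such measurements independently, and put
$$L_\xi=\sqrt{d_1\cdots d_n}\;I_{AB}\otimes\xi_1^\dagger\otimes\cdots\otimes\xi_n^\dagger .$$
The yield of this scheme is $E_{\rm des}(\psi)=\mathbb E\big[\|L_\xi\psi\|^2H(L_\xi\psi)\big]$.

**Theorem 2.** *For every $\psi$ and every choice of 2-designs,*
$$E_{\rm des}(\psi)\ge U(\psi)-\log g,\qquad\text{where } g=\prod_{i=1}^n\frac{2d_i}{d_i+1}.$$

*Proof:* For any vector $\phi$ we have $\mathbb E\|L_\xi\phi\|^2=\|\phi\|^2$. Let $F_A$ swap two copies of $A$. Using $\|X\|_4^4=\langle X^{\otimes2},F_AX^{\otimes2}\rangle$ and (5), we get
$$\mathbb E\|L_\xi\phi\|_4^4=\Big\langle\phi^{\otimes2},\,F_A\prod_i\frac{d_i(I+F_i)}{d_i+1}\,\phi^{\otimes2}\Big\rangle=\frac g{2^n}\sum_S\|\phi^{(S)}\|_4^4\le g\,Q(\phi).$$
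Let $\phi$ attain $D_{gt}(\psi)$, and use $L_\xi\phi$ as a candidate in the program for $L_\xi\psi$. This gives
$$\mathbb E\,D_t(L_\xi\psi)\le D_{gt}(\psi)\qquad\text{for all }t>0.\tag{6}$$

Now apply (4) to $X=L_\xi\psi$ and take expectations. Fubini's theorem applies by Proposition 1. The variable $p=\|X\|^2$ has mean one, so $\mathbb E[p\ln p]\ge0$. Hence
$$E_{\rm des}(\psi)\ln2+\kappa\ \ge\int_0^\infty\big(\mathbf 1_{t>1}-D_{gt}(\psi)\big)\frac{dt}t=\int_0^\infty\big(\mathbf 1_{t>g}-D_t(\psi)\big)\frac{dt}t.$$
The last integral equals $U(\psi)\ln2+\kappa-\ln g$. ∎

By (6), the measurement only rescales $t$. Its cost is therefore paid once, however many scales occur in the state.

### D. Summary of the Bounds

It remains to evaluate $U$. The following is proved in Appendix C.

**Proposition 2.** *The value $U(\psi)$ can be computed to additive accuracy $\epsilon$ in deterministic time polynomial in the input size and $1/\epsilon$.*

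**Corollary 1.** *For $n\ge1$ and any finitely supported designs,*
$$U(\psi)-n<E_{\rm des}(\psi)\le E_{\rm loc}(\psi)\le E_{\rm col}(\psi)\le E_{\rm sep}(\psi)\le U(\psi).$$
*Moreover, $\mathrm{GAP}_n(\Delta)$ is solvable in polynomial time for $\Delta\ge n$.*

*Proof:* The chain follows from Theorems 1 and 2, since $\log g\le n-\log(1+1/d_1)$. The two cases of the promise give $U\ge a$ and $U\le a-\log(1+1/d_1)$, and Proposition 2 distinguishes them. ∎

*Remark 1:* The measurement does not depend on how the unmeasured system is divided into $A$ and $B$. If that system is shared by many recipients, one measurement is within $n$ ebits of optimal for all of their bipartitions at once.

## IV. Optimality of One Ebit per Helper

### A. Anticommuting Matrices

Let $\Gamma_1,\dots,\Gamma_\ell$ be anticommuting real symmetric unitaries of size $2^\ell$. For instance, take $\Gamma_a=\sigma_z^{\otimes(a-1)}\otimes\sigma_x\otimes I$. Write $\Gamma(w)=\sum_aw_a\Gamma_a$.

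We recall the spectrum of $\Gamma(w)$ from [18]. Let $w=x+iy$ be a unit vector with $x,y$ real, and let $\beta=|w^Tw|$. Then
$$\Gamma(w)^\dagger\Gamma(w)=I+i[\Gamma(x),\Gamma(y)].$$
The second term is traceless, and its square is $4(\|x\|^2\|y\|^2-\langle x,y\rangle^2)I=(1-\beta^2)I$. The squared singular values are thus $1\pm\sqrt{1-\beta^2}$, with equal multiplicities. Since the binary entropy of $q$ is at most $2\sqrt{q(1-q)}$, we obtain
$$H(\Gamma(w))\le\ell-1+\beta,\qquad2^{-\ell}\|\Gamma(w)\|_1=\sqrt{\frac{1+\beta}2}\le\frac{1+\beta/2}{\sqrt2}.\tag{7}$$

**Proposition 3.** *Let $d_1=\dots=d_n=\ell$. For every protocol of the helpers that is fixed independently of the state, there is a state on which its yield is at most $E_{\rm loc}-n\big(1-\sqrt{2/(\ell+1)}\big)$.*

*Proof:* Take $\psi\propto\bigotimes_{i=1}^n\big(\sum_a\Gamma_a\otimes V_ie_a\big)$, where $V_i$ is a unitary on $C_i$. Measuring in the bases $\{V_ie_a\}$ yields $n\ell$ ebits.

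Now draw the $V_i$ independently from Haar measure. Each outcome of the fixed protocol has a probability that does not depend on the $V_i$. It leaves the state $\bigotimes_i\Gamma(w_i)$ with each $w_i$ uniformly distributed. By (5), $\mathbb E|w_i^Tw_i|^2=2/(\ell+1)$. Averaging (7) over the $V_i$ proves the claim. ∎

### B. Main Results

The same gap constrains all efficient algorithms.

**Theorem 3.** *For every fixed $\epsilon\in(0,1/2)$, the following promise problem is NP-hard under polynomial-time mapping reductions. The input is a state $\rho$ on $\mathbb C^d\otimes\mathbb C^d$ with maximally mixed marginals, together with an unnormalized purification, both with entries in $\mathbb Q+i\mathbb Q$. The cases are:*

- *Yes: $\rho$ is a mixture of maximally entangled states.*
- *No: every unit vector $X$ in the range of $\rho$ satisfies $H(X)\le\log d-1+\epsilon$ and $\|X\|_1^2/d\le\frac12+\epsilon$.*

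The proof occupies the next two subsections. We first derive its consequences.

**Corollary 2.** *Fix $n\ge1$ and $\Delta>0$. Then $\mathrm{GAP}_n(\Delta)$ is in P if $\Delta\ge n$, and it is NP-hard if $\Delta<n$.*

*Proof:* The first part is Corollary 1. For the second, give $A$ and $B$ the state $\rho^{\otimes n}$, and let helper $i$ purify the $i$th copy. In the Yes case, $E_{\rm loc}=n\log d$. In the No case, every outcome is a tensor product of $n$ vectors from the range of $\rho$, so $E_{\rm loc}\le n(\log d-1+\epsilon)$. Choose $\epsilon$ with $n(1-\epsilon)>\Delta$, and a rational $a$ slightly below $n\log d$. ∎

**Corollary 3.** *For every $\epsilon\in(0,1)$, it is NP-hard under mapping reductions to decide whether a unital channel, given by its Choi matrix, is mixed-unitary or has diamond distance at least $1-\epsilon$ from all mixed-unitary channels. The same holds for the trace norm of normalized Choi matrices.*

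*Proof:* Apply Theorem 3 with $\epsilon/2$. The state $\rho$ is the normalized Choi matrix of a unital channel, which is mixed-unitary in the Yes case.

The largest squared overlap of $X$ with a maximally entangled state is $\|X\|_1^2/d$. In the No case, the projector $\Pi$ onto the range of $\rho$ therefore satisfies ${\rm Tr}(\Pi\sigma)\le(1+\epsilon)/2$ for every mixture $\sigma$ of maximally entangled states. Hence $\|\rho-\sigma\|_1\ge1-\epsilon$, and the diamond distance is at least as large. ∎

*Remark 2:* The distance in Corollary 3 cannot exceed one. Let $\Phi$ be a unital channel with Kraus operators $x_j$. By the dual form of the Haagerup–Musat inequality [16], there is a random matrix $Y$ of operator norm at most $\sqrt2$ with $\mathbb E[\bar\gamma_jY]=x_j$, where the $\gamma_j$ are independent standard complex Gaussians. Write $Y/\sqrt2$ as the average of two unitaries, and let $\Psi$ be the resulting mixed-unitary channel. By Bessel's inequality and convexity, $2\Psi-\Phi$ is a channel. Thus $\|\Psi-\Phi\|_\diamond\le1$.

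*Remark 3:* The formulation in [6] requires Yes instances to lie at inverse-polynomial depth inside the mixed-unitary set. This is arranged by mixing in a small constant multiple of the completely depolarizing channel, around which the set contains a ball of inverse-polynomial radius [25].

### C. The Reduction

We use two standard results.

**Fact 2** (PCP theorem; see [23]). *There is $\eta>0$ for which the following is NP-hard. Given a 3-CNF formula with three distinct variables in each clause, decide whether it is satisfiable or every assignment violates at least an $\eta$ fraction of its clauses.*

**Fact 3** (Raz [24]). *If a two-prover one-round game has value at most $1-\eta'$, then its $k$-fold parallel repetition has value at most $\theta^k$. Here $\theta<1$ depends only on $\eta'>0$ and the sizes of the answer sets.*

*Step 1: Masking the formula.* Work over $\mathbb F_2$. Split each variable into three *shares*, $x_i=x_{i,1}+x_{i,2}+x_{i,3}$. A clause $C$ is an equation $\prod_{j=1}^3(x_{i_j}+b_j)=0$. Its left side equals $\sum_{\mu\in[3]^3}w_{C,\mu}$, where
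$$w_{C,\mu}=\prod_{j=1}^3(x_{i_j,\mu_j}+b_j).$$
For each clause, introduce a $27\times3$ matrix of *mask* variables $r_{C,\mu,l}$. Impose 27 row constraints and three column constraints:
$$\sum_lr_{C,\mu,l}=w_{C,\mu}\quad(\mu\in[3]^3),\qquad\sum_\mu r_{C,\mu,l}=0\quad(l\in[3]).\tag{8}$$
Together these imply the clause. In the No case of Fact 2, every assignment therefore violates at least an $\eta/30$ fraction of the constraints.

Let $m$ be the number of constraints. For a constraint $c$, let $V_c$ be its set of variables and $\Lambda_c$ its set of satisfying assignments. Note that $|V_c|\le27$ and $|\Lambda_c|\le2^{26}$.

Define a matrix $P$, indexed by pairs $(c,a)$ with $a\in\Lambda_c$, as follows. Choose uniformly an assignment to $V_c\cup V_{c'}$ that satisfies both $c$ and $c'$. Then $P_{(c,a),(c',a')}$ is the probability that it restricts to $a$ and $a'$. Each entry can be computed without solving the formula.

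Let $W$ be the space of complex vectors $z=(z(c,a))$ with the following property: for every variable $y$ and bit $b$, the sum $\sum_{a:\,a(y)=b}z(c,a)$ is the same for all constraints $c$ containing $y$.

**Lemma 2.**

*(a) For every formula, the range of $P$ lies in $W$. Moreover, $P=YY^T$ for a rational matrix $Y$ computable in polynomial time.*

*(b) If the formula is satisfiable, there is a random solution $\mathbf x$ of all the constraints (8) such that*
$$P_{(c,a),(c',a')}=\Pr\big(\mathbf x|_{V_c}=a,\ \mathbf x|_{V_{c'}}=a'\big).$$

The proof is in Appendix D.

*Step 2: Taking a tensor power.* For a constant $R$, put $M=(P/m)^{\otimes R}$. Its indices are pairs $(v,a)$, where $v=(c_1,\dots,c_R)$ is one of $N=m^R$ tuples and $a\in\Lambda_v=\prod_j\Lambda_{c_j}$. The diagonal block of $M$ at $v$ is $I/(N|\Lambda_v|)$. Thus $M$ is a density matrix with range in $W^{\otimes R}$. Write $z_v$ for the block of a vector $z$ at $v$.

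**Lemma 3.** *For every $\delta\in(0,1)$ there is an $R$, independent of the formula, such that in the No case every unit vector $z\in W^{\otimes R}$ satisfies*
$$N^{-1/2}\sum_v\|z_v\|_\infty\le\delta.\tag{9}$$

The proof is in Appendix E.

*Step 3: Embedding into matrices.* Let $\ell=2^{26R}$, and regard each $z_v$ as a vector in $\mathbb C^\ell$ by padding with zeros. With $\circ$ denoting the entrywise product, define
$$G(z)=2^{-\ell}\bigoplus_v\ \bigoplus_{\omega\in\{1,i\}^\ell}\Gamma(\omega\circ z_v).$$
Since ${\rm Tr}(\Gamma_a\Gamma_b)=2^\ell\mathbf 1_{a=b}$, the map $G$ is a linear isometry into the $d\times d$ matrices, where $d=4^\ell N$. The reduction outputs
$$\rho=GMG^\dagger .$$
It also outputs the purification $GY^{\otimes R}$, whose column index belongs to the helper.

### D. Proof of Theorem 3

Set $\delta=\epsilon^2/9$ and take $R$ from Lemma 3. As $R$ and $\ell$ are constants, the reduction runs in polynomial time.

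*Marginals.* The first marginal of $\rho$ is
$$\sum_{v,a,v',a'}M_{(v,a),(v',a')}\,G(e_{v,a})\,G(e_{v',a'})^\dagger .$$
Terms with $v\ne v'$ vanish. The diagonal blocks of $M$ are $I/(N|\Lambda_v|)$, and $\Gamma_a^2=I$. Hence the sum is $I/d$. The second marginal is computed in the same way.

*The Yes case.* Take $R$ independent copies $\mathbf x_1,\dots,\mathbf x_R$ of the solution in Lemma 2(b). For $v=(c_1,\dots,c_R)$, let $z_v$ be $N^{-1/2}$ times the basis vector of the label $(\mathbf x_j|_{V_{c_j}})_{j\in[R]}$. Then $M=\mathbb E\,zz^\dagger$. Every block of $\sqrt d\,G(z)$ has the form $\omega_a\Gamma_a$ and is unitary. So $G(z)$ is maximally entangled, and $\rho$ is a mixture of such states.

*The No case.* A unit vector in the range of $\rho$ has the form $X=G(z)$, where $z$ is a unit vector satisfying (9). Put $p_v=\|z_v\|^2$ and omit the blocks with $p_v=0$. Let $\hat z_v=z_v/\sqrt{p_v}$ and $\alpha_v=\|\hat z_v\|_\infty\le1$.

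For uniform $\omega$, the $\omega_a^2$ are independent signs. The parameter $\beta$ of $\omega\circ\hat z_v$ therefore satisfies
$$\mathbb E_\omega\beta=\mathbb E_\omega\Big|\sum_a\omega_a^2\,\hat z_v(a)^2\Big|\le\Big(\sum_a|\hat z_v(a)|^4\Big)^{1/2}\le\alpha_v.\tag{10}$$
The block $(v,\omega)$ of $X$ has squared norm $2^{-\ell}p_v$. By (7) and (10),
$$H(X)\le2\ell-1-\sum_vp_v\log p_v+\sum_vp_v\alpha_v.$$

Let $f_v=1$ if $p_v>1/(\delta N)$, and $f_v=0$ otherwise. At most $\delta N$ indices have $f_v=1$, so concavity of the logarithm gives
$$-\sum_vp_v\log p_v+\sum_vp_vf_v\le\log\sum_v2^{f_v}\le\log N+2\delta.$$
For the remaining indices, (9) gives
$$\sum_{v:\,f_v=0}p_v\alpha_v=\sum_{v:\,f_v=0}\sqrt{p_v}\,\|z_v\|_\infty\le\sqrt\delta .$$
Since $\log d=2\ell+\log N$, we conclude that $H(X)\le\log d-1+3\sqrt\delta=\log d-1+\epsilon$.

Finally, (7), (9), (10) and $\sum_v\sqrt{p_v/N}\le1$ give
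$$\frac{\|X\|_1}{\sqrt d}\le\sum_v\sqrt{\frac{p_v}N}\cdot\frac{1+\alpha_v/2}{\sqrt2}\le\frac{1+\delta/2}{\sqrt2}.$$
The square of the right side is at most $\frac12+\epsilon$. ∎

## V. Conclusion

The localizable entanglement of a pure state with $n$ helpers lies in an efficiently computable interval of length less than $n$, and independent random measurements have their yield in the same interval. For fixed $n$, every smaller constant gap is NP-hard. In particular, the approximation threshold of the entanglement of assistance is exactly one ebit.

The guarantee is additive, so it is informative when the recipients can hold more ebits than the loss in Theorem 2. It does not address two spins in a long chain. Our hardness result concerns $E_{\rm loc}$, and we leave open whether $E_{\rm col}$ and $E_{\rm sep}$ have the same threshold.

## Appendix

### A. Proof of Proposition 1

Let $\lambda_j$ be the nonzero squared singular values of $X$. By von Neumann's trace inequality, the minimizer in (1) may be taken to have the same singular vectors as $X$. Hence
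$$D_t(X)=\sum_j\lambda_jf(t\lambda_j),\qquad f(u)=\min_{y\ge0}\{(1-y)^2+uy^4\}.$$
The minimizing $y\in(0,1)$ satisfies $u=(1-y)/(2y^3)$, and then $f(u)=(1-y)(2-y)/2$. The scalar case of (3) shows that $\mathbf 1_{u>1}-f(u)$ is absolutely integrable against $du/u$. It also justifies integration by parts:
$$\int_0^\infty\big(\mathbf 1_{u>1}-f(u)\big)\frac{du}u=\int_0^\infty\ln u\,df(u)=\int_0^1\Big(\frac32-y\Big)\ln\frac{1-y}{2y^3}\,dy=-\frac34-\ln2+\frac{15}4=\kappa.$$
Substituting $u=t\lambda$ gives
$$\int_0^\infty\big(\mathbf 1_{t>1}-f(t\lambda)\big)\frac{dt}t=\kappa-\ln\lambda .$$
The integral of the absolute value is at most a constant plus $|\ln\lambda|$. Multiply by $\lambda_j$, sum over $j$, and use $-\sum_j\lambda_j\ln\lambda_j=pH(X)\ln2-p\ln p$. ∎

### B. Proof of Lemma 1

Write $Z=\zeta^{(S)}$. Across the cut $S$, the instrument acts as $Z\mapsto A_xZB_x^T$, and $\sum_x\|A_xZ'B_x^T\|^2=\|Z'\|^2$ for all $Z'$. Let $\lambda(Z)$ be the decreasing sequence of squared singular values, padded with zeros.

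Let $Z_r$ be a best rank-$r$ approximation of $Z$. The matrix $A_xZ_rB_x^T$ has rank at most $r$. By the Eckart–Young theorem,
$$\sum_x\sum_{j>r}\lambda_j(A_xZB_x^T)\le\sum_x\|A_x(Z-Z_r)B_x^T\|^2=\sum_{j>r}\lambda_j(Z),$$
with equality for $r=0$. Thus $\nu=\sum_x\lambda(A_xZB_x^T)$ majorizes $\lambda(Z)$, as shown in [17].

The function $\Theta(\lambda)=(\sum_j\lambda_j^{2/3})^{3/2}$ is symmetric, concave and homogeneous of degree one. It is therefore superadditive and Schur-concave. Consequently,
$$\sum_x\Theta\big(\lambda(A_xZB_x^T)\big)\le\Theta(\nu)\le\Theta(\lambda(Z)).$$
Since $\Theta(\lambda(Z))=\|Z\|_{4/3}^2$, the lemma follows. ∎

### C. Proof of Proposition 2

Assume $\epsilon<1$. By (3), restricting the integral in (2) to $[\epsilon,d_A/\epsilon^3]$ changes it by at most $7\epsilon$. The function $t\mapsto D_t(\psi)$ is nondecreasing with values in $[0,1]$. A Riemann sum with mesh $\epsilon$ in $\ln t$ therefore approximates its integral within $\epsilon$.

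At each grid point, the minimizer in (1) has norm at most two. On that ball the objective is convex and $O(1+t)$-Lipschitz. Its value and a subgradient can be computed in polynomial time, because the number $2^n$ of cuts is at most the length of $\psi$. The ellipsoid method thus evaluates $D_t(\psi)$ to the required inverse-polynomial accuracy. Rescaling $\epsilon$ completes the proof. ∎

### D. Proof of Lemma 2

*(a)* Call $T\subseteq V_c$ *free* if it consists only of shares or is a single mask variable. Let $\mathcal F_c$ be the family of free sets. It contains the empty set and all singletons of $V_c$.

Under the uniform distribution on $\Lambda_c$, the variables in the union of two free sets are independent and uniform. Indeed, such a union omits some mask variable of $c$, and that variable can be set to satisfy $c$. The characters
$$\chi_T(a)=(-1)^{\sum_{y\in T}a(y)},\qquad T\in\mathcal F_c,$$
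are therefore orthonormal on $\Lambda_c$. Let $\Pi_c=|\Lambda_c|^{-1}\sum_{T\in\mathcal F_c}\chi_T\chi_T^T$ be the orthogonal projector onto their span.

For $c\ne c'$, the set $T_0=V_c\cap V_{c'}$ is free for both constraints, and $\mathcal F_c\cap\mathcal F_{c'}$ consists of its subsets. Hence
$$P_{(c,a),(c',a')}=\frac{2^{|T_0|}\,\mathbf 1[a,a'\text{ agree on }T_0]}{|\Lambda_c||\Lambda_{c'}|}=\sum_{T\in\mathcal F_c\cap\mathcal F_{c'}}\frac{\chi_T(a)\chi_T(a')}{|\Lambda_c||\Lambda_{c'}|}.$$
The diagonal block of $P$ at $c$ is $I/|\Lambda_c|$. Put $q_T(c,a)=\chi_T(a)/|\Lambda_c|$ if $T\in\mathcal F_c$, and $q_T(c,a)=0$ otherwise. Then
$$P=\sum_Tq_Tq_T^T+\bigoplus_c\frac{I-\Pi_c}{|\Lambda_c|}.\tag{11}$$
As the columns of $Y$, take the vectors $q_T$ and, for each $c$, $|\Lambda_c|$ copies of the columns of $(I-\Pi_c)/|\Lambda_c|$.

A vector $z$ lies in $W$ if, for each $T'$ with $|T'|\le1$, the sum $\sum_az(c,a)\chi_{T'}(a)$ is the same for all $c$ with $T'\subseteq V_c$. For $z=q_T$, this sum is $\mathbf 1_{T=T'}$. For the other columns of $Y$, it is zero. So the range of $P$ lies in $W$.

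*(b)* Fix a satisfying assignment of the formula. Let $\mathbf x$ be uniform among the solutions of (8) whose shares add up to that assignment. It suffices to show that every assignment to $V_c\cup V_{c'}$ satisfying $c$ and $c'$ has the same positive number of extensions to such a solution.

Each constraint contains at most one share of any original variable. Thus at most two of its three shares have been fixed. The number of ways to complete the shares is positive and does not depend on the fixed values.

Fix such a completion. For each clause $C$ we have $\sum_\mu w_{C,\mu}=0$, so the prescribed row sums and column sums of its mask matrix have equal totals. At most two lines (rows or columns) of this matrix have been fixed, and they have their prescribed sums. Deleting them leaves a $p\times q$ matrix with $p,q\ge1$, whose required row sums and column sums again have equal totals. It has exactly $2^{(p-1)(q-1)}$ completions, whatever the fixed values are. ∎

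### E. Proof of Lemma 3

Put $\tau=\delta/2$. Multiply $z$ by $\sqrt N$, so that $\mathbb E_v\|z_v\|^2=1$ for uniform $v$. Suppose, contrary to (9), that $\mathbb E_v\|z_v\|_\infty>2\tau$.

*Step 1: Many blocks have a large entry.* Call $v$ *good* if $\|z_v\|_\infty\ge\tau$ and $\|z_v\|\le2/\tau$. Blocks failing the first condition contribute at most $\tau$ to $\mathbb E_v\|z_v\|_\infty$. Blocks failing the second contribute at most $(\tau/2)\,\mathbb E_v\|z_v\|^2=\tau/2$. The good blocks thus contribute at least $\tau/2$. By Cauchy–Schwarz, $\Pr(v\text{ is good})\ge\tau^2/4$.

*Step 2: A game of small value.* In the basic game, one prover receives a uniform constraint $c$ and answers with $a\in\Lambda_c$. The other receives a uniform $y\in V_c$ and answers with a bit, which must equal $a(y)$. In the No case the value is at most $1-\eta/(30\cdot27)$. With $\theta$ from Fact 3, choose $k$, and then $s$ and $R$, so that
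$$\theta^k<\tau^6/128,\qquad s=2^{26k},\qquad R\ge k\,(64s^2/\tau^4)^2 .$$

Now consider the following game. Draw $v=(c_1,\dots,c_R)$ uniformly, a uniform $k$-subset $J\subseteq[R]$, and independent uniform variables $y_j\in V_{c_j}$ for $j\in J$. The first prover receives $v$ and answers with $a\in\Lambda_v$. The second receives $u=(J,(c_j)_{j\notin J},(y_j)_{j\in J})$. They win if the second answer equals
$$\pi(a)=\big((a_j)_{j\notin J},\,(a_j(y_j))_{j\in J}\big).$$
Conditioned on $J$ and $(c_j)_{j\notin J}$, winning requires winning $k$ independent copies of the basic game. The value is therefore at most $\theta^k$.

Each fiber of $\pi$ has at most $s$ elements. For fixed $v$, two distinct labels differ in some coordinate $j$, and they can have the same image only if $j\in J$. This has probability $k/R$.

*Step 3: A strategy built from $z$.* Define
$$z_u(b)=\sum_{a:\,\pi(a)=b}z_v(a).$$
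This depends only on $u$ and $b$, and not on the hidden constraints $(c_j)_{j\in J}$. For a tensor product of vectors in $W$ this follows from the definition of $W$, and the general case follows by linearity.

The first prover answers with a label $a^*$ maximizing $|z_v(a)|$. The second answers uniformly from $\mathcal B_u=\{b:|z_u(b)|\ge3\tau/4\}$, and arbitrarily if this set is empty.

*Step 4: The winning probability.* Fix a good $v$, and let $\mathcal L=\{a:|z_v(a)|>\tau/(4s)\}$. Then $|\mathcal L|\le64s^2/\tau^4$. By the union bound and the choice of $R$, the map $\pi$ is injective on $\mathcal L$ with probability at least $1/2$.

Suppose that it is injective. Then each $z_u(b)$ is the sum of at most one entry indexed by $\mathcal L$ and a remainder of modulus at most $\tau/4$. Hence $\pi(a^*)\in\mathcal B_u$. Also, every $b\in\mathcal B_u$ has a preimage with $|z_v(a)|\ge\tau/2$, so $|\mathcal B_u|\le16/\tau^4$. The provers therefore win with probability at least
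$$\frac{\tau^2}4\cdot\frac12\cdot\frac{\tau^4}{16}=\frac{\tau^6}{128}>\theta^k.$$
This contradicts Step 2. ∎
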